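\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dg}{^\circ}

\title{Independent Set and Dispersion for Planar Points in Arbitrary Position:\\ Near-Linear Time up to Size Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast one can pick $k$ mutually distant points from a set $P$ of $n$ points in the plane, for a small constant $k$. For $k=3$ and $k=4$, the best known bound has been $O(n^{4/3}\,\mathrm{polylog}\,n)$ for two decades. Near-linear time was known for $k=3$ only under the assumption that $P$ is in convex position. We remove this assumption and show how far near-linear time extends.
\begin{itemize}
\item An independent set of size $k$ in the unit-disk graph of $P$ can be found in $O(n\log n)$ time for $k\le5$, which is optimal, and in $O(n\log^2n)$ time for $k=6$.
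\item The dispersion problem, which asks for $k$ points of $P$ whose smallest pairwise distance is as large as possible, can be solved within the same bounds in expectation. It can be solved deterministically in $O(n\log^5n)$ time for all $k\le6$.
\item For every $k\ge7$, both problems are at least as hard as Hopcroft's point--line incidence problem, for which the best known exponent is $4/3$. The same hardness holds already for $k=3$ if the disks may have different radii, or if the points lie in three dimensions.
\end{itemize}
Thus, unless Hopcroft's problem has a near-linear time algorithm, the two planar problems are solvable in near-linear time exactly when $k\le6$.
\end{abstract}

\section{Introduction}

For a set $P$ of $n$ points in the plane, let $G(P)$ be the graph on $P$ whose edges are the pairs at distance at most $1$. This is the \emph{unit-disk graph} of $P$. An independent set of $G(P)$ corresponds to a family of pairwise disjoint disks of radius $1/2$ with centers in $P$. The associated optimization problem is \emph{dispersion}: given $k$, choose $k$ points of $P$ so as to maximize the smallest distance between two of them.

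Both problems are NP-hard when $k$ is part of the input~\cite{CCJ}. For $k=2$ they amount to computing the diameter, which takes $O(n\log n)$ time. Already for $k=3$, the known algorithms are polynomially slower unless the position of the points is restricted. We ask for which $k$ near-linear time is possible without any restriction.

\subsection{Our results}

\paragraph{Independent set.}
Agarwal, Overmars, and Sharir~\cite{AOS} found an independent set of size $3$ in $O(n^{4/3}\log^2n)$ time, and one of size $4$ in $O(n^{4/3}\,\mathrm{polylog}\,n)$ time. To our knowledge these bounds have not been improved; see the accounts in~\cite{Chan23,TW3}. Tkachenko and Wang~\cite{TW} obtained $O(n\log n)$ time for size $3$ when $P$ is in convex position.

For arbitrary $P$, we give a deterministic algorithm that takes $O(n\log n)$ time for $k\le5$ and $O(n\log^2n)$ time for $k=6$ (Theorem~\ref{thm:is}). The first bound is optimal in the algebraic computation tree model.

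\paragraph{The dispersion problem.}
We solve the dispersion problem in $O(n\log n)$ expected time for $k\le5$, in $O(n\log^2n)$ expected time for $k=6$, and in $O(n\log^5n)$ deterministic time in both cases (Theorem~\ref{thm:disp}). For $k=3$ and $k=4$, the previous exponent was again $4/3$~\cite{AOS}.

\paragraph{Lower bounds.}
\emph{Hopcroft's problem} asks whether one of $n$ given points in the plane lies on one of $n$ given lines. It can be solved in $O(n^{4/3})$ time~\cite{CZ}, and a matching lower bound holds for a restricted class of algorithms~\cite{Er96}. We reduce it to finding an independent set of size $7$ in a unit-disk graph. We also reduce it to finding an independent set of size $3$ among disks of nearly equal radii, and among unit balls in $\mathbb R^3$ (Theorem~\ref{thm:hard}).

In the last two settings, size $2$ takes $O(n\log n)$ time~\cite{Rap,CS,Ramos}. So if Hopcroft's problem has no near-linear time algorithm, then the largest size that can be handled in near-linear time is six for unit disks, and two for arbitrary disks and for unit balls.

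\medskip
The constants hidden in our running times are very large, and one of them comes from a compactness argument. We also do not determine the exponent for $k=7$. Trying every choice of one point and applying Theorem~\ref{thm:is} gives $O(n^2\log^2n)$ time there.

\subsection{Related work}

For general $k$, the independent set problem can be solved in $n^{O(\sqrt k)}$ time~\cite{AOS}, and this is essentially best possible under the Exponential Time Hypothesis~\cite{MS}. That lower bound is asymptotic in $k$ and does not locate the first hard value. For points in convex position, polynomial time suffices for every $k$~\cite{SBM,TW}, and this extends to disks in convex position~\cite{TW2}. The size-$3$ algorithm of~\cite{TW} builds on a lemma of Kobayashi et al.~\cite{Kob}. Horiyama et al.~\cite{Hor} solved $3$-dispersion in linear time under the $L_1$ and $L_\infty$ metrics.

Chan~\cite{Chan23} studied small subgraphs of many kinds of intersection graphs. His results include near-linear time algorithms and conditional lower bounds for small independent sets of boxes. For disks of arbitrary radii, Tkachenko and Wang~\cite{TW3} recently found an independent set of size $3$ in $O(n^{5/3+\eta})$ expected time for any fixed $\eta>0$, and in $O(n\log^2n)$ time under either of two convexity assumptions. Theorem~\ref{thm:hard} indicates that some such assumption is necessary for their near-linear bound.

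\subsection{Our approach}

Like the algorithms of~\cite{AOS}, ours begins with a grid. The grid leaves a constant number of subproblems, in each of which one point must be chosen from each of $k$ tiny clusters. Only pairs of clusters at distance about $1$ constrain each other, and these pairs form a plane graph. A cycle of this graph needs six edges to surround another cluster. Hence, for $k\le6$, every $2$-connected piece of the graph is a polygon with diagonals.

At a vertex of the polygon whose angle is bounded away from and below $180\dg$, we sort the cluster in the direction of travel along the polygon. We then prove an \emph{exchange lemma}: if an earlier point suits the neighbors on one side and a later point suits those on the other side, then one of the two suits all neighbors. Consequently, a partial solution can be summarized by a position in the sorted cluster, and a dynamic program needs only $O(n)$ states. The sorted order plays the role that the order along the convex hull plays in~\cite{Kob,TW}, but the cluster itself is arbitrary.

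The dynamic program tolerates one vertex with a larger angle. Two or more such vertices occur only for $k=6$, and only near two shapes: a parallelogram with sides $1$ and $2$, and an equilateral triangle with side $2$. The triangle is the difficult case, because greedy choices can fail there. We show that if the greedy choices fail in both directions, then their failure reveals the slack of an unknown solution to within two percent. One further greedy choice, which reserves half of that slack, then succeeds.

With seven points, a ring of six clusters can surround the seventh. The ring constraints force all six points to rotate by the same angle, and two opposite ring points then confine the central point to a thin strip. This encodes a point--line incidence. Forcing equalities by a cycle of inequalities is a familiar device (see, e.g.,~\cite{Chan23}), and small perturbations of a degenerate configuration were used for reductions of this kind by Erickson~\cite{Er95}.

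\paragraph{Outline.}
Section~\ref{sec:pre} sets up notation and a search structure. Sections~\ref{sec:is} and~\ref{sec:disp} treat the independent set and dispersion problems. Section~\ref{sec:hard} contains the reductions.

\section{Preliminaries}\label{sec:pre}

We write $|pq|$ for the Euclidean distance between $p$ and $q$, and $\ip{\cdot}{\cdot}$ for the inner product. Two points are \emph{far} from each other if their distance exceeds $1$. Our algorithms run on a real RAM that can find the roots of a polynomial of constant degree in constant time. We make no general position assumption.

The following data structure appears in~\cite{TW} for points in convex position. It works for any sequence of points, and we recall the argument.

\begin{lemma}\label{lem:search}
A sequence $Q$ of $n$ points can be preprocessed in $O(n\log n)$ time so that the following query takes $O(\log n)$ time: given a point $x$ of the plane and a position in $Q$, find the first point at or after that position that is far from $x$, or report that there is none.
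\end{lemma}
\begin{proof}
Build a balanced binary tree on $Q$. At each node $v$, store the intersection $I(v)$ of the closed disks of radius $1$ centered at the points below $v$. Some point below $v$ is far from $x$ if and only if $x\notin I(v)$. The region $I(v)$ is convex and has linear complexity, and it can be computed in linear time by merging the upper and lower boundaries of the regions of the two children~\cite{HS}.

A query covers the given suffix of $Q$ by $O(\log n)$ nodes, finds the first of them with $x\notin I(v)$, and descends from it to a leaf. All visited nodes lie in a connected subtree of size $O(\log n)$. Each test reduces to locating the abscissa of $x$ among those of the vertices of $I(v)$. With fractional cascading~\cite{CG}, all tests together take $O(\log n)$ time.
\end{proof}

\begin{lemma}\label{lem:keys}
Suppose that each point of $Q$ also has a real key. After $O(n\log^2n)$ time preprocessing, the points with key at least a given value can be obtained in $O(\log n)$ time as $O(\log n)$ subsequences of $Q$, each stored in the structure of Lemma~\ref{lem:search}. In particular, the first of these points that is far from a given point can be found in $O(\log^2n)$ time.
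\end{lemma}
\begin{proof}
Build a balanced tree on the keys, and apply Lemma~\ref{lem:search} to the subsequence below each node.
\end{proof}

\section{The independent set problem}\label{sec:is}

Throughout this section $k\le6$, and $\varepsilon>0$ is a small absolute constant that will be fixed after Lemma~\ref{lem:shapes}.

A \emph{cluster instance} consists of $k$ \emph{sites} $v_0,\dots,v_{k-1}$ with pairwise distances at least $1-2\varepsilon$, together with \emph{clusters} $V_0,\dots,V_{k-1}\subseteq P$, where every point of $V_i$ is within distance $\varepsilon$ of $v_i$. Its \emph{constraint graph} joins two sites if their distance is at most $1+2\varepsilon$. A choice of points from the clusters \emph{satisfies} an edge $v_iv_j$ if the points chosen from $V_i$ and $V_j$ are far. A \emph{selection} chooses one point from each cluster and satisfies all edges. Points from the clusters of nonadjacent sites are always far, so a selection is an independent set.

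\begin{lemma}\label{lem:grid}
In $O(n)$ time we can either find an independent set of size $k$, or construct $O(1)$ cluster instances such that $G(P)$ has an independent set of size $k$ if and only if one of them has a selection.
\end{lemma}
\begin{proof}
Repeatedly pick a remaining point and discard all points within distance $1$ of it. If $k$ points get picked, we are done. Otherwise $P$ is covered by at most five disks of radius $1$, and hence by $O(1)$ squares of side $\varepsilon$. Assign each point to one square that contains it. Each square gives a cluster, whose site is the center of the square.

The points of an independent set lie in different clusters, and the sites of these clusters are at distance at least $1-2\varepsilon$ from each other. We therefore create one instance for every set of $k$ sites with this property.
\end{proof}

\subsection{Structural properties}\label{sec:structure}

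We first describe the $2$-connected pieces of a constraint graph. For $\delta\ge0$, a \emph{$\delta$-block} is a $2$-connected straight-line graph on $m$ points, $3\le m\le6$, in which all pairwise distances are at least $1-\delta$ and all edges have length at most $1+\delta$.

\begin{lemma}\label{lem:polygon}
Let $H$ be a $\delta$-block with $\delta\le10^{-3}$. Then $H$ is a simple polygon through all $m$ points, together with noncrossing diagonals. Two edges with a common endpoint form an angle of at least $59\dg$, and every interior angle of the polygon is at most $(m-2)\cdot61\dg$. If $\delta=0$, both $59\dg$ and $61\dg$ can be replaced by $60\dg$.
\end{lemma}
\begin{proof}
By the law of cosines, two edges with a common endpoint form an angle of at least $59\dg$, and an edge is seen from any third point of $H$ under an angle of at most $61\dg$. Both bounds become $60\dg$ when $\delta=0$. In particular, no point lies in the interior of an edge. If two edges crossed, they would be the diagonals of a convex quadrilateral, and one of them would be seen from a vertex of it under an angle of at least $90\dg$. So $H$ is a plane graph.

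As $H$ is $2$-connected, its outer face is bounded by a cycle. If the cycle missed a point, it would surround that point with at most five edges. This is impossible because $5\cdot61\dg<360\dg$. Finally, the interior angle at a vertex of a simple polygon is the sum of the signed angles under which the $m-2$ nonincident sides are seen from that vertex.
\end{proof}

We label the vertices of the polygon $v_0,\dots,v_{m-1}$ counterclockwise, starting wherever convenient. Given an angle $\alpha>0$, call a vertex \emph{sharp} if its interior angle is at most $180\dg-\alpha$, and \emph{blunt} otherwise. Put $\tau=10^{-4}$.

\begin{lemma}\label{lem:shapes}
There are absolute constants $0<\alpha\le1\dg$ and $0<\delta_0\le10^{-3}$ such that every $\delta_0$-block satisfies one of the following, for a suitable choice of $v_0$.
\begin{enumerate}
\item[(a)] All vertices other than $v_0$ are sharp.
\item[(b)] $m=6$, the vertices $v_1,v_2,v_4,v_5$ are sharp, and no edge joins $\{v_1,v_2\}$ to $\{v_4,v_5\}$.
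\item[(c)] $m=6$, and $v_0,\dots,v_5$ are, in order, within distance $\tau/2$ of the corners and side midpoints of an equilateral triangle of side $2$. The triangle has a corner at $v_0$, has a side along the ray from $v_0$ through $v_1$, and lies to the left of this ray.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not, and take a sequence of counterexamples in which $\alpha$ and $\delta_0$ tend to $0$. After translating and passing to a subsequence, the labeled graph, the polygon's vertex order, and the set of blunt vertices are fixed, and the points converge. The limit is a $0$-block, so Lemma~\ref{lem:polygon} applies to it. Its interior angles are the limits of those in the sequence. Since (a) fails, at least two vertices are blunt, and their angles in the limit are at least $180\dg$. In particular $m\ge5$. We now examine the limit.

Let $a,b,c,d$ be consecutive vertices, with interior angles $\beta$ at $b$ and $\beta'$ at $c$. Since all sides have length $1$,
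\begin{equation}\label{eq:path}
|ad|^2=1-4\cos\tfrac{\beta+\beta'}2\Bigl(\cos\tfrac{\beta-\beta'}2-\cos\tfrac{\beta+\beta'}2\Bigr).
\end{equation}
The right side is less than $1$ if $\beta+\beta'<180\dg$. Hence any two consecutive angles sum to at least $180\dg$.

If $m=5$, two of the three remaining vertices are consecutive, so the five angles sum to more than $540\dg$. This is impossible, and thus $m=6$.

Suppose that two vertices with angles at least $180\dg$ are adjacent or opposite on the hexagon. The other four vertices form two consecutive pairs, and the six angles sum to $720\dg$. So the two angles equal $180\dg$, and each pair sums to exactly $180\dg$. If the two vertices are adjacent, then three sides form a segment of length $3$. The other three sides join the ends of this segment and must overlap it, which is impossible. Thus no two angles of at least $180\dg$ are adjacent.

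It follows that either the blunt vertices are exactly an opposite pair $v_0,v_3$, or two of them have a common neighbor on the hexagon. In the first case, \eqref{eq:path} gives $|v_0v_3|=1$. The graph remains a $0$-block when $v_0v_3$ is added, so it remains outerplanar by Lemma~\ref{lem:polygon}. An edge between $\{v_1,v_2\}$ and $\{v_4,v_5\}$ would complete a subdivision of $K_4$. Hence (b) holds along the sequence, a contradiction.

In the second case, let $v_1$ and $v_5$ be blunt, with angles $180\dg+\beta$ and $180\dg+\beta'$, and let $2\theta$ be the angle at $v_0$. Then $\beta,\beta'\in[0\dg,60\dg]$ and $\theta\in[30\dg,90\dg)$. The projection of the segment $v_2v_4$ onto a line perpendicular to the angle bisector at $v_0$ has length
\[
2\sin\theta+\sin(\theta+\beta)+\sin(\theta+\beta').
\]
This is at least $2$, with equality only for $\theta=30\dg$ and $\beta=\beta'=0$. On the other hand, $|v_2v_4|\le|v_2v_3|+|v_3v_4|=2$. So the limit is an equilateral triangle of side $2$ with corners $v_0,v_2,v_4$ and midpoints $v_1,v_3,v_5$. Then (c) holds far enough along the sequence, again a contradiction.
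\end{proof}

Fix $\varepsilon\le\min\{\delta_0,\tau\}/2$ so small that moving each end of a segment of length at least $1/2$ by at most $\varepsilon$ changes its direction by less than $\alpha/2$. Every $2$-connected subgraph of a constraint graph is then a $\delta_0$-block. Until Section~\ref{sec:together} we work with one such block $H$, and ``selection'' refers to the clusters and edges of $H$.

Let $v_l$ be a sharp vertex. Choose coordinates in which the bisector of its interior angle points upward. All neighbors of $v_l$ lie in this angle. Seen from $v_l$, they appear from left to right as a subsequence of
\[
v_{l-1},v_{l-2},\dots,v_{l+1}\qquad(\text{indices modulo }m).
\]
We call this the \emph{neighbor order} at $v_l$. Sort $V_l$ from left to right in these coordinates, breaking ties arbitrarily, and denote the resulting order by $\preceq$.

\begin{lemma}[The exchange lemma]\label{lem:exchange}
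Let $v_l$ be sharp, and let $p\preceq q$ be points of $V_l$. Let $Y$ and $Z$ be sets of points from the clusters of neighbors of $v_l$, where every cluster that contributes to $Y$ strictly precedes every cluster that contributes to $Z$ in the neighbor order. If $p$ is far from all of $Y$ and $q$ is far from all of $Z$, then $p$ or $q$ is far from all of $Y\cup Z$.
\end{lemma}
\begin{proof}
Otherwise there are $y\in Y$ and $z\in Z$ with $|qy|\le1<|py|$ and $|pz|\le1<|qz|$. Move the origin to the midpoint of $pq$, and write $q-p=(w_1,w_2)$, $y=(y_1,y_2)$, and $z=(z_1,z_2)$. Then $w_1\ge0$.

The edges at $v_l$ point upward, make angles of at least $\alpha/2$ with the horizontal, and are at least $59\dg$ apart. By the choice of $\varepsilon$, we get $y_2,z_2>0$ and $y_1/y_2<z_1/z_2$. Since $y$ is closer to $q$ and $z$ is closer to $p$, we have $\ip{y}{q-p}>0>\ip{z}{q-p}$. Therefore
\[
w_1\,y_1/y_2+w_2>0>w_1\,z_1/z_2+w_2,
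\]
which contradicts $w_1\ge0$ and $y_1/y_2<z_1/z_2$.
\end{proof}

\subsection{At most one blunt vertex}\label{sec:dp}

For $0\le i<j\le m-1$, an \emph{$(i,j)$-selection} is a choice of points $x_i\in V_i,\dots,x_j\in V_j$ that satisfies all edges of $H$ among $v_i,\dots,v_j$. Suppose that $v_j$ is sharp. For $x\in V_i$, let $F_{ij}(x)$ be the first point $y$ of $V_j$ such that some $(i,j)$-selection has $x_i=x$ and $x_j=y$. If there is none, put $F_{ij}(x)=\infty$, which is later than every point.

For $j\ge i+2$, the \emph{splitting index} of $(i,j)$ is the largest $l$ with $i<l<j$ such that $v_iv_l$ is an edge. Because edges do not cross, every edge among $v_i,\dots,v_j$ other than $v_iv_j$ lies among $v_i,\dots,v_l$ or among $v_l,\dots,v_j$.

\begin{lemma}\label{lem:dp}
If $v_{i+1},\dots,v_j$ are sharp, then in $O(n\log n)$ time we can compute, for all $x\in V_i$, the value $F_{ij}(x)$ and a selection attaining it.
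\end{lemma}
\begin{proof}
We use induction on $j-i$. If $j=i+1$, then $F_{ij}(x)$ is the first point of $V_j$ that is far from $x$, and Lemma~\ref{lem:search} applies. Otherwise, let $l$ be the splitting index, compute $F_{il}$ and $F_{lj}$, and define
\[
M(x)=\min\{F_{lj}(z): z\in V_l,\ z\succeq F_{il}(x)\},
\]
where the minimum of the empty set is $\infty$. All values $M(x)$ can be read from a table of suffix minima.

We claim that $M(x)$ is the first possible value of $x_j$, over all choices with $x_i=x$ that satisfy the edges among $v_i,\dots,v_j$ other than $v_iv_j$. Any such choice has $x_l\succeq F_{il}(x)$, and hence $x_j\succeq F_{lj}(x_l)\succeq M(x)$. Conversely, suppose that $M(x)\neq\infty$. Let $p=F_{il}(x)$, and let $q\succeq p$ attain the minimum. Take an $(i,l)$-selection from $x$ to $p$, and an $(l,j)$-selection from $q$ to $M(x)$. At $v_l$, the neighbors in the first selection precede those in the second. By Lemma~\ref{lem:exchange}, one of $p$ and $q$ can serve as $x_l$ in both. This proves the claim.

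If $v_iv_j$ is not an edge, then $F_{ij}=M$. If it is an edge, let $y$ be the first point of $V_j$ that is at or after $M(x)$ and far from $x$. We find it by Lemma~\ref{lem:search}, and put $y=\infty$ if it does not exist. By the claim, $F_{ij}(x)\succeq y$. Suppose that $y\ne\infty$, and take a choice attaining $M(x)$. The point $M(x)$ is far from the points chosen at the neighbors of $v_j$ among $v_l,\dots,v_{j-1}$, and these neighbors precede $v_i$ in the neighbor order at $v_j$. By Lemma~\ref{lem:exchange}, one of $M(x)$ and $y$ is far from these points and also from $x$. Hence $F_{ij}(x)\preceq y$, and so $F_{ij}(x)=y$.

Each exchange takes $O(1)$ time. There are $O(1)$ pairs $(i,j)$, and each requires sorting and $O(n)$ searches.
\end{proof}

In case (a) of Lemma~\ref{lem:shapes}, the function $F_{0,m-1}$ tells us, for every point of $V_0$, whether it extends to a selection. This case therefore takes $O(n\log n)$ time.

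The other two cases need the following consequence, in which neither end of the path has to be sharp.

\begin{lemma}\label{lem:glue}
Let $2\le h\le m-1$, and suppose that $v_1,\dots,v_{h-1}$ are sharp. In $O(n\log n)$ time we can compute numbers $f(x)$ for $x\in V_0$ and $g(y)$ for $y\in V_h$ with the following property. The points $x$ and $y$ extend to a choice satisfying all edges among $v_0,\dots,v_h$ other than $v_0v_h$ if and only if $f(x)\le g(y)$. Such a choice can then be found in $O(1)$ time.
\end{lemma}
\begin{proof}
Let $l$ be the splitting index of $(0,h)$. Let $f(x)$ be the rank of $F_{0l}(x)$ in $V_l$. Let $g(y)$ be the rank of the last point of $V_l$ that occurs in an $(l,h)$-selection with $x_h=y$; it is computed by the mirror image of Lemma~\ref{lem:dp}. Use $f(x)=+\infty$ and $g(y)=-\infty$ when these points do not exist.

In any extension, the rank of $x_l$ lies between $f(x)$ and $g(y)$. Conversely, if $f(x)\le g(y)$, then Lemma~\ref{lem:exchange} at $v_l$ combines the two selections.
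\end{proof}

\subsection{The parallelogram case}

Consider case (b) of Lemma~\ref{lem:shapes}. Apply Lemma~\ref{lem:glue} to the path $v_0,v_1,v_2,v_3$ to obtain $f_1,g_1$, and to the path $v_3,v_4,v_5,v_0$ to obtain $f_2,g_2$. No edge joins the interiors of the two paths. Hence $x\in V_0$ and $y\in V_3$ extend to a selection if and only if
\[
f_1(x)\le g_1(y),\qquad f_2(y)\le g_2(x),\qquad |xy|>1.
\]
Sort $V_3$ by $f_2$ and apply Lemma~\ref{lem:keys} with key $g_1$. For each $x\in V_0$, find the first $y$ that is far from $x$ and has $g_1(y)\ge f_1(x)$, and test whether $f_2(y)\le g_2(x)$. The total time is $O(n\log^2n)$.

\subsection{The triangle case}\label{sec:triangle}

Consider case (c) of Lemma~\ref{lem:shapes}. Let $o_1,o_2,o_3$ be the side midpoints of the triangle in counterclockwise order, and let $W_i$ be the cluster near $o_i$. Indices in this subsection are taken modulo $3$. Every point of the six clusters is within distance $\tau$ of the corresponding corner or midpoint.

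The site near the corner between $o_i$ and $o_{i+1}$ is sharp, and its only neighbors are the sites of $W_i$ and $W_{i+1}$. For $x\in W_i$, let $R(x)$ be the rank of the first point of this corner cluster that is far from $x$. For $y\in W_{i+1}$, let $L(y)$ be the rank of the last point of this corner cluster that is far from $y$. Discard the points for which $L$ or $R$ is undefined.

These are the numbers of Lemma~\ref{lem:glue} for $h=2$. It therefore suffices to find points $p_i\in W_i$ such that
\[
|p_ip_{i+1}|>1\quad\text{and}\quad R(p_i)\le L(p_{i+1})\qquad(i=1,2,3).
\]
We call such a triple a \emph{solution}.

\subsubsection{Algorithm description and correctness}

Put $u_{ij}=o_j-o_i$ and $t_i=o_{i+1}-o_{i-1}$. These are unit vectors. Let $\nu_i$ be the unit normal to $t_i$ that points out of the triangle at $o_i$. Then
\begin{equation}\label{eq:frame}
u_{i-1,i}=\tfrac12t_i+\tfrac{\sqrt3}2\nu_i,\qquad
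u_{i+1,i}=-\tfrac12t_i+\tfrac{\sqrt3}2\nu_i.
\end{equation}
The corners before and after $o_i$ are $o_i-t_i$ and $o_i+t_i$.

Let $\preceq_R$ order $W_i$ by $R$, breaking ties first by $\ip{\cdot}{t_i}$ and then arbitrarily. Define $\preceq_L$ in the same way using $L$. Put $\kappa=10^{-3}$.

\begin{observation}\label{obs:est}
\begin{enumerate}
\item[(i)] Let $|oo'|=1$. If $z$ is within distance $2\tau$ of $o$, and $p,q$ are within distance $2\tau$ of $o'$, then $|zp|-|zq|$ differs from $\ip{p-q}{o'-o}$ by at most $\kappa|pq|$.
\item[(ii)] If $p,q\in W_i$ and $q\preceq_Rp$ or $q\preceq_Lp$, then $\ip{p-q}{t_i}\ge-\kappa|pq|$.
\item[(iii)] If a vector $w$ of length $\ell$ satisfies $|\ip{w}{t_i}|\le2\kappa\ell$, then $\ip{w}{u_{i-1,i}}$ and $\ip{w}{u_{i+1,i}}$ either both lie in $[0.864\ell,\,0.869\ell]$ or both lie in $[-0.869\ell,\,-0.864\ell]$.
\end{enumerate}
\end{observation}
\begin{proof}
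(i) Along the segment $qp$, the gradient of the distance from $z$ is a unit vector within $8\tau<\kappa$ of $o'-o$.

(ii) Suppose that $\ip{q-p}{t_i}>\kappa|pq|$. By (i), $q$ is farther than $p$ from every point of the preceding corner cluster, and closer than $p$ to every point of the following one. Hence $L(q)\ge L(p)$ and $R(q)\ge R(p)$. Also $\ip{q}{t_i}>\ip{p}{t_i}$, so $q$ is strictly after $p$ in both orders.

(iii) We have $(1-4\kappa^2)\ell\le|\ip{w}{\nu_i}|\le\ell$. Now apply \eqref{eq:frame}.
\end{proof}

For each $i$ and each $x\in W_i$, the algorithm computes up to three points.
\begin{enumerate}
\item Let $q$ be the $\preceq_R$-first point of $W_{i+1}$ that is far from $x$ and has $L(q)\ge R(x)$.
\item Let $q'$ be the $\preceq_L$-last point of $W_{i-1}$ that is far from $x$ and has $R(q')\le L(x)$.
\item If both exist and $\lambda=1-|qq'|$ is positive, put $z=x+\frac\lambda2u_{i,i+1}$. Let $q^*$ be the $\preceq_R$-first point of $W_{i+1}$ that is far from $z$ and has $L(q^*)\ge R(x)$.
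\end{enumerate}
Since $|qq'|\ge1-2\tau$, the point $z$ is within distance $2\tau$ of $o_i$. Those of the pairs $(x,q)$, $(q',x)$, and $(x,q^*)$ that exist are called \emph{candidate pairs}. There are $O(n)$ of them in total. The algorithm tests whether some candidate pair extends to a solution.

The next lemma describes the only way in which a greedy choice can fail.

\begin{lemma}\label{lem:failure}
Let $q\preceq_Rp$ be points of $W_2$, let $z$ be within distance $2\tau$ of $o_1$, and let $y\in W_3$. Put $a=|zp|-1$ and $s=|yp|-1$, and assume that $0<a\le s$. If $q$ is far from $z$ but not from $y$, then $a\ge0.99s$, and
\[
0.99s\le|y'p|-|y'q|\le1.01s\qquad\text{for every }y'\in W_3.
\]
\end{lemma}
\begin{proof}
Put $w=p-q$ and $\ell=|pq|$. As $p$ is far from $y$ and $q$ is not, $\ell>0$. By Observation~\ref{obs:est}(i),
\begin{equation}\label{eq:two}
\ip{w}{u_{12}}\le a+\kappa\ell,\qquad \ip{w}{u_{32}}\ge s-\kappa\ell.
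\end{equation}
Since $t_2=u_{12}-u_{32}$ and $a\le s$, we get $\ip{w}{t_2}\le2\kappa\ell$. By Observation~\ref{obs:est}(ii), $\ip{w}{t_2}\ge-\kappa\ell$. So Observation~\ref{obs:est}(iii) applies, and the second inequality of \eqref{eq:two} excludes its negative alternative. Both inner products in \eqref{eq:two} therefore lie in $[0.864\ell,\,0.869\ell]$.

It follows that $0.863\ell\le a\le s\le0.870\ell$. By Observation~\ref{obs:est}(i), $|y'p|-|y'q|$ also lies in $[0.863\ell,\,0.870\ell]$. The ratio of any two numbers in this interval is between $0.99$ and $1.01$.
\end{proof}

The mirror image of the lemma holds as well. It exchanges $W_2$ with $W_3$ and replaces $\preceq_R$ by $\succeq_L$.

\begin{lemma}\label{lem:candidates}
If a solution exists, then some solution contains a candidate pair.
\end{lemma}
\begin{proof}
Take a solution $(p_1,p_2,p_3)$, with the indices rotated so that $p_2p_3$ is a longest side. Put $s=|p_2p_3|-1>0$, and consider the points computed for $x=p_1$. The points $p_2$ and $p_3$ are eligible in steps 1 and 2, respectively. So $q$ and $q'$ exist, with $q\preceq_Rp_2$ and $q'\succeq_Lp_3$.

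We have $R(q)\le R(p_2)\le L(p_3)$. Hence, if $q$ is far from $p_3$, then $(p_1,q,p_3)$ is a solution. Likewise, if $q'$ is far from $p_2$, then $(p_1,p_2,q')$ is a solution.

Assume that neither holds. Lemma~\ref{lem:failure} and its mirror image apply with $p_1$ in the role of $z$. They show that $|p_1p_2|-1\in[0.99s,\,s]$, and that both parenthesized differences in
\[
|qq'|=|p_2p_3|-\bigl(|p_3p_2|-|p_3q|\bigr)-\bigl(|qp_3|-|qq'|\bigr)
\]
lie in $[0.99s,\,1.01s]$. Thus $\lambda=1-|qq'|\in[0.98s,\,1.02s]$, and step 3 is executed. Let $z$ be the point it constructs. By Observation~\ref{obs:est}(i),
\begin{equation}\label{eq:shift}
0.48s\le|p_1v|-|zv|\le0.52s\qquad\text{for every }v\in W_2.
\end{equation}
In particular, $a=|zp_2|-1$ lies in $[0.47s,\,0.52s]$. So $p_2$ is eligible in step 3, and $q^*$ exists with $q^*\preceq_Rp_2$.

If $q^*$ were not far from $p_3$, Lemma~\ref{lem:failure} would give $a\ge0.99s$, which is false. Hence $q^*$ is far from $p_3$. It is far from $p_1$ by \eqref{eq:shift}. Finally, $L(q^*)\ge R(p_1)$ and $R(q^*)\le R(p_2)\le L(p_3)$. Therefore $(p_1,q^*,p_3)$ is a solution.
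\end{proof}

\subsubsection{Algorithm implementation}

For each $W_i$ we build the structure of Lemma~\ref{lem:keys} twice. The first copy uses the order $\preceq_R$ and the key $L$. The second uses the reverse of $\preceq_L$ and the key $-R$. Each of $q,q',q^*$ is then found in $O(\log^2n)$ time. It remains to test the candidate pairs.

\begin{lemma}\label{lem:complete}
Given $x\in W_i$ and $y\in W_{i+1}$, we can find a solution containing $x$ and $y$, or report that there is none, in $O(\log^2n)$ time.
\end{lemma}
\begin{proof}
Say $i=1$. First check that $|xy|>1$ and $R(x)\le L(y)$. We then need a point $v\in W_3$ that is far from both $x$ and $y$, with $L(v)\ge R(y)$ and $R(v)\le L(x)$.

The points with $L(v)\ge R(y)$ form $O(\log n)$ subsequences, each sorted by $\preceq_R$. In each subsequence, find the first point $q$ that is far from $y$, and then the first point $p$ at or after $q$ that is far from $x$. Test whether $p$ or $q$ is suitable. This takes $O(\log n)$ time per subsequence.

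Suppose that the subsequence contains a suitable point $v$. Then $q\preceq_Rp\preceq_Rv$, so $R(q),R(p)\le L(x)$. It remains to show that $p$ or $q$ is far from both $x$ and $y$. If not, then $|yp|\le1<|yq|$ and $|xq|\le1<|xp|$. With $w=p-q$ and $\ell=|pq|>0$, Observation~\ref{obs:est}(i) gives
\[
\ip{w}{u_{23}}<\kappa\ell,\qquad\ip{w}{u_{13}}>-\kappa\ell.
\]
Subtracting yields $\ip{w}{t_3}<2\kappa\ell$, and Observation~\ref{obs:est}(ii) gives $\ip{w}{t_3}\ge-\kappa\ell$. So Observation~\ref{obs:est}(iii) applies. Each of its two alternatives contradicts one of the displayed inequalities.
\end{proof}

By Lemmas~\ref{lem:candidates} and~\ref{lem:complete}, case (c) takes $O(n\log^2n)$ time.

\subsection{Putting it all together}\label{sec:together}

\begin{theorem}\label{thm:is}
Let $P$ be any set of $n$ points in the plane. One can find an independent set of size $k$ in $G(P)$, or report that none exists, in $O(n\log n)$ time if $k\le5$ and in $O(n\log^2n)$ time if $k=6$.
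\end{theorem}
\begin{proof}
By Lemma~\ref{lem:grid}, it suffices to solve one cluster instance, and we may treat the connected components of its constraint graph separately. An isolated site only needs a nonempty cluster. Decompose each other component into its blocks, that is, its bridges and maximal $2$-connected subgraphs. Root the block tree at a block with the most vertices. Two blocks share at most one vertex and $k\le6$, so every other block is an edge or a triangle.

Process the non-root blocks from the leaves upward. For each, delete from the cluster of its parent cut vertex every point that does not extend to the block, and store an extension for every point that remains. For an edge, this is done by Lemma~\ref{lem:search}. For a triangle, all vertices are sharp by Lemma~\ref{lem:polygon}, and we use Lemma~\ref{lem:dp} with the cut vertex as $v_0$.

It remains to find a selection for the root block. If this block is an edge, we use Lemma~\ref{lem:search}. Otherwise, we determine in $O(1)$ time a case of Lemma~\ref{lem:shapes} that applies. Case (a) takes $O(n\log n)$ time. Cases (b) and (c) take $O(n\log^2n)$ time and occur only for $k=6$. The stored extensions then complete the selection.
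\end{proof}

\paragraph{Optimality.}
For every fixed $k\ge2$, an algebraic computation tree for this problem has depth $\Omega(n\log n)$, by the standard argument for the diameter. Fix $n$ equally spaced points on a short arc of a circle. Let the diameter of the circle exceed $1$ by so little that the points of the circle that are far from one of them form $n$ separated intervals of the opposite arc. Let $n$ further points vary on the opposite arc, under a rational parametrization, and add $k-2$ isolated points. The parameter vectors for which there is no independent set of size $k$ form at least $(n-1)^n$ connected components. Ben-Or's theorem~\cite{BenOr} gives the bound.

\section{The dispersion problem}\label{sec:disp}

Let $r^*(P)$ be the optimal value of the dispersion problem. For any $r>0$, Theorem~\ref{thm:is}, applied after scaling by $1/r$, decides whether $r^*(P)>r$. We call this the \emph{decision algorithm}. We convert it into an optimization algorithm by the two techniques used for the convex case in~\cite{TW}.

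\paragraph{A randomized algorithm.}
Chan's technique~\cite{Chan99} computes the value of a maximization problem in $O(D(n))$ expected time under the following conditions. First, one can decide in $D(n)$ time whether the value exceeds a given number, where $D(n)/n^\eta$ is increasing for some $\eta>0$. Second, one can construct within the same time a constant number of subproblems, each of size at most $\lceil cn\rceil$ for a constant $c<1$, such that the value is the maximum of their values.

Split $P$ into $k+1$ groups of nearly equal size. Every $k$-subset misses some group. So $r^*(P)$ is the maximum over the $k+1$ subproblems obtained by deleting one group, and the technique applies with $c=k/(k+1)$. The value is attained in a subproblem of constant size, which supplies an optimal subset.

\paragraph{A deterministic algorithm.}
We use parametric search~\cite{Meg}, simulating the decision algorithm with an unknown threshold $r$ in place of $1$. In the simulated copy, replace each region $I(v)$ of Lemma~\ref{lem:search} by the farthest-point Voronoi diagram of the points below $v$, preprocessed for point location, as in~\cite{TW}. These diagrams do not depend on $r$. Building them takes $O(n\log^3n)$ time in total, and a search now makes $O(\log^2n)$ comparisons.

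The algorithm consists of $O(1)$ phases. Each phase sorts, or does work that does not involve $r$, or runs $O(n\log n)$ independent searches or constant-size tests. If we sort with a sorting network, the comparisons involving $r$ fall into $O(\log^2n)$ rounds, each with $O(n\log n)$ independent comparisons. Each comparison asks for the sign of an algebraic function of $r$ of constant complexity, so its outcome changes at only $O(1)$ values of $r$.

Maintain an interval with $r_1<r^*(P)\le r_2$, starting from $r_1=0$ and $r_2=\infty$. In each round, a binary search with $O(\log n)$ calls to the decision algorithm shrinks the interval until all outcomes are constant on $(r_1,r_2)$. The total time is $O(n\log^5n)$.

At the end, the simulated algorithm has the same output for all $r\in(r_1,r_2)$. Some of these values are below $r^*(P)$, so the output is a $k$-subset. Its pairwise distances exceed every $r<r_2$, and therefore it is optimal.

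\begin{theorem}\label{thm:disp}
The dispersion problem for any $n$ points in the plane can be solved in $O(n\log n)$ expected time if $k\le5$, and in $O(n\log^2n)$ expected time if $k=6$. In both cases it can also be solved in $O(n\log^5n)$ deterministic time.
\end{theorem}

\section{Lower bounds}\label{sec:hard}

Consider an instance of Hopcroft's problem with points $(X_i,Y_i)$ and lines $A_jX+B_jY+C_j=0$, where all numbers are integers of absolute value at most $U=n^{O(1)}$. Incidences with vertical lines can be found by sorting, so assume that $B_j\ne0$ for all $j$. Put
\[
\sigma=\frac1{80U^3},\qquad\gamma=\frac\sigma n.
\]

\begin{lemma}\label{lem:normal}
In $O(n\log n)$ time we can compute points $p_i=(x_i,y_i)\in[-1,1]^2$ and numbers $a_j,b_j\in[-\frac1{10},\frac1{10}]$ with the following properties. The numbers $a_j$ differ pairwise by at least $\gamma$. The residual $e_{ij}=y_i-a_jx_i-b_j$ satisfies $|e_{ij}|\le\sigma$ if point $i$ lies on line $j$, and $|e_{ij}|\ge3\sigma$ otherwise.
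\end{lemma}
\begin{proof}
Start with
\[
x_i=\frac{X_i}U,\qquad y_i=\frac{Y_i}{20U^2},\qquad a_j=-\frac{A_j}{20UB_j},\qquad b_j=-\frac{C_j}{20U^2B_j}.
\]
Then $e_{ij}=(A_jX_i+B_jY_i+C_j)/(20U^2B_j)$, which is either zero or at least $4\sigma$ in absolute value. Renumber the lines in nondecreasing order of $a_j$, and add $j\gamma$ to $a_j$. This separates the slopes and changes each residual by at most $\sigma$.
\end{proof}

Below, all constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $\mu=c\gamma^2$ for a sufficiently small absolute constant $c>0$.

\subsection{Seven unit disks}\label{sec:seven}

Put $N_j=\sqrt{1+a_j^2}\in[1,\,1.01]$ and $d_j=(-a_j,1)/N_j$. Let $\varphi_j$ be the polar angle of the unit vector $d_j$. These angles are within $6\dg$ of $90\dg$, and they differ pairwise by $\Omega(\gamma)$. Let $T$ be the counterclockwise rotation by $60\dg$ about the origin.

The \emph{central cluster} consists of the points $\mu p_i$. For $h=0,\dots,5$, the $h$-th \emph{ring cluster} has one point for each line, namely
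\[
q_{hj}=(1+\mu\rho_{hj})\,T^hd_j,\qquad\text{where}\quad
\rho_{0j}=\frac{2\sigma+b_j}{N_j},\quad \rho_{3j}=\frac{2\sigma-b_j}{N_j},
\]
and $\rho_{hj}=3$ for $h\notin\{0,3\}$. Let $P$ be the union of the seven clusters.

\begin{lemma}\label{lem:seven}
$G(P)$ has an independent set of size $7$ if and only if the instance of Hopcroft's problem has an incidence.
\end{lemma}
\begin{proof}
Take the index $h$ modulo $6$. We use three estimates.
\begin{enumerate}
\item For a fixed $j$, we have
\[
|q_{hj}\,q_{h+1,j}|^2=1+\mu(\rho_{hj}+\rho_{h+1,j})+O(\mu^2)>1,
\]
because one of the two values of $\rho$ is $3$ and the other is at least $-1$. Nonconsecutive ring points of line $j$ are at distance at least $\sqrt3-O(\mu)$.
\item If $\varphi_{j'}<\varphi_j$, then the angle between $q_{hj}$ and $q_{h+1,j'}$ at the origin is $60\dg-\Omega(\gamma)$. Their distance is at most $1-\Omega(\gamma)+O(\mu)<1$.
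\item The distance from $\mu p_i$ to $q_{hj}$ is
\[
1+\mu\bigl(\rho_{hj}-\ip{p_i}{T^hd_j}\bigr)+O(\mu^2).
\]
The coefficient of $\mu$ equals $(2\sigma-e_{ij})/N_j$ for $h=0$ and $(2\sigma+e_{ij})/N_j$ for $h=3$, and it is at least $3-\sqrt2$ for the other $h$. By Lemma~\ref{lem:normal}, $\mu p_i$ is thus far from all six ring points of line $j$ exactly when point $i$ lies on line $j$.
\end{enumerate}
By the first and third estimates, an incidence gives an independent set of size $7$.

Conversely, each cluster has diameter less than $1$, so an independent set of size $7$ takes one point from each cluster. By the second estimate, the angle $\varphi$ of the chosen line does not decrease from one ring cluster to the next. Going once around the ring, we see that all six ring points belong to the same line. The third estimate then gives an incidence.
\end{proof}

\subsection{Three disks of unequal radii, and three unit balls}\label{sec:three}

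We first encode the instance by three sets $S_1,S_2,S_3$ of triples $(\xi^-,\xi^+,\zeta)$:
\begin{align*}
S_1&=\{(\gamma^2/4-a_j^2/2,\ \ 2\sigma-b_j,\ \ a_j)\}_j,\\
S_2&=\{(y_i,\ \ -y_i,\ \ x_i)\}_i,\\
S_3&=\{(2\sigma+b_j,\ \ -a_j^2/2,\ \ -a_j)\}_j.
\end{align*}
Given one triple $(\xi_h^-,\xi_h^+,\zeta_h)$ from each $S_h$, put
\[
\Phi_h=\xi_h^++\xi_{h+1}^--\zeta_h\zeta_{h+1}\qquad(\text{indices modulo }3).
\]
If the triples come from line $j$, point $i$, and line $j'$, respectively, then
\[
\Phi_1=2\sigma+e_{ij},\qquad\Phi_2=2\sigma-e_{ij'},\qquad\Phi_3=\gamma^2/4-(a_j-a_{j'})^2/2.
\]
By Lemma~\ref{lem:normal}, each $|\Phi_h|$ is at least $\gamma^2/4$. Moreover, all three values are positive exactly when $j=j'$ and point $i$ lies on line $j$.

We now realize the triples geometrically. Let $o_1o_2o_3$ be an equilateral triangle of side $1$, with $u_{hh'}$ and $\nu_h$ as in Section~\ref{sec:triangle}. For a triple of $S_h$, let $w$ be the vector in the plane of the triangle determined by
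\[
\ip{w}{u_{h-1,h}}=\xi^--\zeta^2/2,\qquad\ip{w}{u_{h+1,h}}=\xi^+-\zeta^2/2.
\]
Its length is $O(1)$. For triples from $S_h$ and $S_{h+1}$, with vectors $w_h$ and $w_{h+1}$, this choice gives
\begin{equation}\label{eq:phi}
(\zeta_{h+1}-\zeta_h)^2+2\ip{w_{h+1}-w_h}{u_{h,h+1}}=2\Phi_h.
\end{equation}

\paragraph{Points in three dimensions.}
Represent the triple by the point at height $\mu\zeta$ above $o_h+\mu^2w$. By \eqref{eq:phi}, the squared distance between points from $S_h$ and $S_{h+1}$ is $1+2\mu^2\Phi_h+O(\mu^4)$. So the two points are far exactly when $\Phi_h>0$.

\paragraph{Disks in the plane.}
Represent the triple by the disk with center $o_h+2\mu\zeta\nu_h+\mu^2w$ and radius $\frac12+\sqrt3\,\mu\zeta$. Consider disks from $S_h$ and $S_{h+1}$. Put $u=u_{h,h+1}$, and let $u^\perp$ be the outer unit normal of the side $o_ho_{h+1}$. Then $2\nu_h=-\sqrt3\,u+u^\perp$ and $2\nu_{h+1}=\sqrt3\,u+u^\perp$.

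The sum of the two radii is $\varrho=1+\sqrt3\,\mu(\zeta_h+\zeta_{h+1})$, and the difference of the two centers is
\[
\varrho\,u+\mu(\zeta_{h+1}-\zeta_h)\,u^\perp+\mu^2(w_{h+1}-w_h).
\]
By \eqref{eq:phi}, the squared length of this vector is $\varrho^2+2\mu^2\Phi_h+O(\mu^3)$. So the two disks are disjoint exactly when $\Phi_h>0$.

\medskip
In both constructions, the objects that come from one set $S_h$ form a clique. Hence an independent set of size $3$ exists if and only if there is an incidence.

\subsection{Putting it all together}

Every comparison of distances used in Sections~\ref{sec:seven} and~\ref{sec:three} holds with a margin of $\Omega(\mu^2\gamma^2)$, which is at least $n^{-O(1)}$. We may therefore round all coordinates and radii to $O(\log n)$ bits, in $O(\log n)$ time each. To pass to a larger size $k$, we add isolated objects.

\begin{theorem}\label{thm:hard}
Hopcroft's problem for $n$ points and $n$ lines given by $O(\log n)$-bit integers reduces in $O(n\log n)$ time to one instance of each of the following problems, with $O(n)$ objects given by $O(\log n)$-bit numbers:
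\begin{enumerate}
\item finding an independent set of size $k$ in a planar unit-disk graph, for any fixed $k\ge7$;
\item finding $k$ pairwise disjoint disks among disks whose radii agree up to a factor $1+o(1)$, for any fixed $k\ge3$;
\item finding $k$ pairwise far points among points in $\mathbb R^3$, for any fixed $k\ge3$.
\end{enumerate}
Consequently, for $0<\eta<1/3$, an $O(n^{4/3-\eta})$ time algorithm for any of these problems would solve these instances of Hopcroft's problem in $O(n^{4/3-\eta})$ time. The same holds for dispersion with $k\ge7$ in the plane and with $k\ge3$ in $\mathbb R^3$.
\end{theorem}

\end{document}
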